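\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\title{Twist families and Gaussian free fields at the\\ integer quantum Hall plateau transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parabolic law for the multifractality spectrum at the integer quantum Hall transition has so far been derived from an operator product expansion with a single Virasoro primary or a single twist family. We determine how far this hypothesis can be relaxed. For conformal correlators with the usual two-dimensional analyticity, the law follows from any bounded number of conformal blocks. It also follows from two twist families, with an arbitrary gap or a logarithmic pairing, and in that case the four-point function must be that of a Gaussian free field. The number two is sharp: with three families, every spectrum solves the crossing equations. We also show that a non-parabolic theory with only one extra family at first order in the charge has a gap of exactly $2/3$.
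\end{abstract}

\tableofcontents

\section{Introduction}

Critical wavefunctions at the integer quantum Hall (IQH) transition are multifractal: the $q$-th power of the wave intensity scales with a dimension $\Delta(q)$ that is not linear in $q$. Whether $\Delta(q)$ is exactly a parabola has been disputed since numerical studies found small deviations \cite{Obuse,Evers}. The question matters because parabolicity is used as a test of conformal invariance.

The test goes back to Bondesan, Wieczorek and Zirnbauer \cite{BWZ17}, who built on \cite{BWZ14,Suslov}. They postulated that two powers of the intensity fuse into a single Virasoro primary. From crossing symmetry they deduced $\Delta(q)=Xq(1-q)$ and an effective Gaussian free field (GFF). The argument was extended to generalized multifractality in \cite{KCGM}. Padayasi and Gruzberg \cite{PG} replaced the single primary by a single twist family, in any dimension. Violations of parabolicity in several symmetry classes \cite{KGM1,KGM2} were then read as a loss of conformal invariance. In the opposite direction, Zirnbauer proposed a current algebra with $X=1/4$ \cite{Z19}. Mu, Saberi and Zirnbauer \cite{MSZ} recently defended that proposal, while arguing that the simple fusion hypothesis has to be modified.

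Thus the existing derivations from crossing symmetry all allow just one family of operators in the operator product expansion (OPE), and that assumption is in doubt. In this paper we ask how many families it takes to escape the conclusion. The answer is three. We prove that two families still force the parabolic law and the Gaussian four-point function, although each family may contain infinitely many Virasoro primaries. A bounded number of conformal blocks, spread over any number of families, also forces the parabolic law. With three families we write down a solution for every spectrum, and we show that its first-order term is the only one of minimal content.

Like those of \cite{BWZ17,KCGM,PG}, our continuum results are conditional on a conformal scaling limit. The hypotheses are listed in Sect.~\ref{sec:hyp}, and they are specific to two dimensions. We do not decide which of the alternatives the network model realizes.

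The paper is organized as follows. Sect.~\ref{sec:net} shows on the lattice that a point contact is on the same footing as an observation point. In Sect.~\ref{sec:ope} we review the earlier argument, explain why its hypothesis must be weakened, and formulate ours. The parabolic law is derived in Sect.~\ref{sec:mono} and the free field in Sect.~\ref{sec:gff}. Sect.~\ref{sec:three} treats three families, and we conclude in Sect.~\ref{sec:concl}.

\section{The network model}\label{sec:net}

\subsection{Setup}

We consider a finite Chalker--Coddington network \cite{CC} with evolution operator $U=U_{\rm r}U_{\rm s}$. The unitary $U_{\rm s}$ describes scattering at the nodes. The diagonal matrix $U_{\rm r}$ has entries $\me^{\mi\phi_\ell}$, where the phases on the links $\ell$ are independent and uniform. A point contact at the link $c$ defines the scattering state
\begin{equation}
 \psi_c=(1-QU)^{-1}|c\rangle,\qquad Q=1-|c\rangle\langle c| .
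\end{equation}
It has $\psi_c(c)=1$ and agrees elsewhere with the state used in \cite{BWZ17}.

At the isotropic critical point, left and right turns both have probability $1/2$, and the law of the intensities is reflection invariant. Indeed, reflection in a straight line of links preserves the directed lattice and exchanges left with right turns. It therefore preserves the moduli of the node matrices. Two unitary $2\times2$ matrices with equal moduli differ by diagonal phase factors on both sides. These are removed by a shift of the $\phi_\ell$ and a gauge transformation.

\subsection{Scattering states and eigenstates}

Let $u_\nu$ be an orthonormal eigenbasis of $U$. We claim that, for every measurable $f\ge0$,
\begin{equation}\label{palm}
 \EE\, f(\psi_c)=\EE\sum_{\nu:\,u_\nu(c)\ne0}|u_\nu(c)|^2\,f\big(u_\nu/u_\nu(c)\big).
\end{equation}
This is an instance of spectral averaging. A relation of this kind for two links is due to Klesse and Zirnbauer \cite{KZ}.

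To prove it, fix all phases except $\phi_c$. The operator $QU$ does not depend on $\phi_c$. Let $\Theta$ be the finite set of angles $\theta$ for which $\me^{\mi\theta}$ is an eigenvalue of $QU$. For $\theta\notin\Theta$ put $\Psi_\theta=(1-\me^{-\mi\theta}QU)^{-1}|c\rangle$. Then
\begin{equation}\label{refl}
 \me^{-\mi\theta}U\Psi_\theta=\Psi_\theta+(S-1)|c\rangle,\qquad S=\me^{\mi\phi_c}S_0(\theta),
\end{equation}
where $S_0$ is independent of $\phi_c$, and $|S|=1$ by unitarity. The number $\me^{\mi\theta}$ is an eigenvalue of $U$ exactly when $S=1$, and its eigenspace is then spanned by $\Psi_\theta$.

The angles in $\Theta$ almost surely do not contribute to \eqref{palm}. For if $u$ and $u'$ are eigenvectors with the same eigenvalue for two different values of $\phi_c$, then $\langle u,u'\rangle=\langle Uu,Uu'\rangle$ gives $\bar u(c)u'(c)=0$.

Now differentiate \eqref{refl} in $\theta$ and take the scalar product with $\me^{-\mi\theta}U\Psi_\theta$. Since $\Psi_\theta(c)=1$, we get $\bar S\,\partial_\theta S=-\mi\|\Psi_\theta\|^2$. Changing variables from $\phi_c$ to $\theta$ therefore gives
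\begin{equation}
 \int\frac{\dd\phi_c}{2\pi}\sum_{\theta:\,S=1}\frac{f(\Psi_\theta)}{\|\Psi_\theta\|^2}=\int\frac{\dd\theta}{2\pi}\,f(\Psi_\theta).
\end{equation}
Averaging over the other phases yields \eqref{palm}, because $\me^{-\mi\theta}U$ has the same law as $U$.

\subsection{Permutation symmetry}

Set $\ell_0=c$ and take charges $q_i>0$ with $q_0+\dots+q_n=1$. By \eqref{palm} and H\"older's inequality,
\begin{equation}\label{perm}
 \EE\prod_{i=1}^n|\psi_c(\ell_i)|^{2q_i}=\EE\sum_\nu\prod_{i=0}^n|u_\nu(\ell_i)|^{2q_i}\le1 .
\end{equation}
The middle expression is symmetric in all $n+1$ pairs $(\ell_i,q_i)$. Hence the contact is exactly an insertion of charge $q_0=1-q_1-\dots-q_n$, and no separate assumption about it will be needed. The case $n=1$ gives $\Delta(q)=\Delta(1-q)\ge0$ for $0<q<1$.

\section{The operator product expansion}\label{sec:ope}

\subsection{Review of previous results}

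Write $\langle V_{q_0}(z_0)\cdots V_{q_n}(z_n)\rangle$ for the conjectured scaling limit of \eqref{perm} in the plane. For four points we put
\begin{equation}
 s=q_2+q_3,\qquad t=q_1+q_2,\qquad u=q_1+q_3,
\end{equation}
and define the reduced correlator $R$ by
\begin{equation}\label{defR}
 \langle V_{q_0}(\infty)V_{q_1}(1)V_{q_2}(x)V_{q_3}(0)\rangle
 =|x|^{\Delta(s)-\Delta(q_2)-\Delta(q_3)}\,|1-x|^{\Delta(t)-\Delta(q_1)-\Delta(q_2)}\,R(x).
\end{equation}
Suppose that $V_{q+q'}$ is the leading term of $V_q\times V_{q'}$. Then $R$ has finite limits at $0$ and $1$, and $|x|^{-2M}R$ has a finite limit at $\infty$, where
\begin{equation}\label{defM}
 2M=\Delta(q_1+q_2+q_3)+\Delta(q_1)+\Delta(q_2)+\Delta(q_3)-\Delta(s)-\Delta(t)-\Delta(u).
\end{equation}
In \cite{BWZ17} all subleading terms are taken to be Virasoro descendants. Following \cite{Vafa,Lewellen}, $R$ is then the squared modulus of a polynomial of degree $M$. Continuity in the charges gives $M=0$, so $R$ is constant and $\Delta(q)=Xq(1-q)$.

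\subsection{One Virasoro primary is not enough}\label{sec:c0}

This hypothesis cannot hold for the Virasoro algebra of the network model, whose central charge is $c_{\rm Vir}=0$. To see this, let $X>0$, $h_i=\Delta(q_i)/2$ and $h=\Delta(s)/2$. A Virasoro block, divided by its leading power, begins as \cite{DMS}
\begin{equation}\label{block}
 1+\frac{\alpha\alpha'}{2h}\,x+\left(\frac{\alpha(\alpha+1)\alpha'(\alpha'+1)}{4h(2h+1)}+\frac{\beta\beta'}{\mathcal N}\right)x^2+\dots,
 \qquad \mathcal N=\frac{c_{\rm Vir}}2+\frac{h(8h-5)}{2h+1}.
\end{equation}
Here $\alpha=h+h_2-h_3$ and
\begin{equation}
 \beta=\frac{(h_2+h_3)(2h+1)+h^2-h-3(h_2-h_3)^2}{2(2h+1)},
\end{equation}
while $\alpha',\beta'$ are obtained by replacing $(h_2,h_3)$ with $(h_1,h_0)$. For the parabolic spectrum we find $\alpha=X(1-s)q_2$, $\alpha'=Xsq_1$, and
\begin{equation}
 \beta=\frac{Xq_2q_3}{2}\Big(1+\frac{3X(1-s)^2}{2h+1}\Big),\qquad
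 \beta'=\frac{Xq_0q_1}{2}\Big(1+\frac{3Xs^2}{2h+1}\Big).
\end{equation}
If $R$ is constant, \eqref{block} must equal $(1-x)^{-Xq_1q_2}$. The linear terms agree. The quadratic terms agree only if $\beta\beta'/\mathcal N=X^2q_0q_1q_2q_3/(4h+2)$, whose unique solution is $c_{\rm Vir}=1+3X$.

This value appears in \cite{BWZ17} as the central charge of the effective theory. The calculation shows that further primaries must occur with respect to the actual stress tensor. There is also reason to expect more than one twist family. By power counting, the dressed torus correlator proposed in \cite{MSZ} contains a relative correction $|z|^{2+2X}$ at small separation $z$.

\subsection{Twist families}\label{sec:hyp}

We therefore work with the following hypotheses, for all positive charges of sum one.

\begin{itemize}
\item[(H1)] The scaling limits of \eqref{perm} exist and are positive. They are M\"obius covariant, with $V_q$ a scalar of dimension $\Delta(q)$. The leading term of $V_q\times V_{q'}$ is $V_{q+q'}$. The function $\Delta$ is $C^3$ on $(0,1)$ and tends to zero at both ends.

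\item[(H2)] The OPE has at most $N$ twist families. This means that for every $p\in(0,1)$ there is a list $\eta_1(p)=0,\ \eta_2(p),\dots,\eta_N(p)\ge0$, any two entries of which are equal or differ by a non-integer, with the following property. Near $x=0,1,\infty$, use the coordinate $y=x,\,1-x,\,1/x$ and the charge $p=s,t,u$, respectively. Then $R$, or $|x|^{-2M}R$ in the last case, equals
\begin{equation}\label{fam}
 \sum_{a=1}^N|y|^{2\eta_a(p)}\,(\ln|y|^2)^{k_a}\,f_a(y,\bar y).
\end{equation}
The $f_a$ are convergent power series, possibly zero, and $k_a$ counts the indices $b<a$ with $\eta_b=\eta_a$.

\item[(H3)] $R$ continues analytically in $x$ and $\bar x$ independently, with singularities only at $0,1,\infty$. Precisely, let $\mathbb D$ be the universal cover of $\mathbb C\setminus\{0,1\}$. There is a function $\cR(\tau,\sigma)$ on $\mathbb D\times\mathbb D$, holomorphic in $\tau$ and antiholomorphic in $\sigma$, such that $\cR(\tau,\tau)$ is the lift of $R$.
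\end{itemize}

Family $a$ collects all operators whose two conformal weights exceed $\Delta(p)/2+\eta_a$ by non-negative integers. A logarithmic partner counts as a further family. We assume nothing about the dependence of $\eta_a$ on $p$, the signs of OPE coefficients, or the central charge. The case $N=1$ is the fusion hypothesis of \cite{PG}. We include it in $N=2$ by taking $\eta_2=0$ and $f_2=0$.

Hypothesis (H3) is assumed in \cite{BWZ17} for the single block. It expresses convergence of the OPE in the elliptic nome, which is established for unitary theories in \cite{MSDZ}. We will see in Sect.~\ref{sec:sharp} that it cannot be dropped.

\section{Monodromy and parabolicity}\label{sec:mono}

\result{1}{Assume (H1)--(H3). Suppose either that $N\le2$, or that $N$ is arbitrary and $R$ is locally a sum of at most $K$ products $F_j(x)\tilde F_j(\bar x)$, with $K$ independent of the charges. Then $\Delta(q)=Xq(1-q)$ on $[0,1]$ for some $X\geq0$.}

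The second alternative covers finitely many conformal blocks of any chiral algebra. The first puts no bound on the number of blocks. Our proof finds a finite-dimensional piece of the monodromy representation and applies Vafa's determinant argument \cite{Vafa} to it.

\subsection{The monodromy representation}\label{sec:rep}

Fix the charges, and let $\Gamma$ be the group of deck transformations of $\mathbb D$. A function holomorphic in $\tau$ and antiholomorphic in $\sigma$ is determined by its values on the diagonal. Since $R$ is real and single-valued, it follows that
\begin{equation}\label{inv}
 \cR(\gamma\tau,\gamma\sigma)=\cR(\tau,\sigma)=\overline{\cR(\sigma,\tau)}\qquad(\gamma\in\Gamma).
\end{equation}
Hence the linear span $E$ of the functions $\cR(\,\cdot\,,\sigma)$ is a non-zero $\Gamma$-invariant space.

By a \emph{sheet} at a puncture we mean a component of the preimage in $\mathbb D$ of a small punctured disk. Let $\cE$ be the space of all holomorphic functions on $\mathbb D$ that have, on every sheet at every puncture, the form
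\begin{equation}\label{chiral}
 y^{-\mu}\sum_{a=1}^N y^{\eta_a}(\ln y)^{k_a}g_a(y),\qquad g_a\text{ holomorphic at }y=0.
\end{equation}
Here $\mu=M$ at $\infty$, and $\mu=0$ at $0$ and $1$. This space is also $\Gamma$-invariant.

We claim that $E\subset\cE$. Fix a sheet $H$, and let $A$ be the operator of continuation once around $y=0$ on $H$. A function has the form \eqref{chiral} on $H$ exactly when two conditions hold. First, it is annihilated by
\begin{equation}\label{poly}
 \prod_{a=1}^N\big(A-\me^{2\pi\mi(\eta_a-\mu)}\big),
\end{equation}
which gives \eqref{chiral} with unique single-valued $g_a$. Second, the negative Laurent coefficients of the $g_a$ vanish. Both are continuous linear conditions, so on $\cR(\,\cdot\,,\sigma)$ they amount to the vanishing of antiholomorphic functions of $\sigma$. By \eqref{fam} they hold for $\sigma\in H$. Hence they hold for all $\sigma$, which proves the claim.

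We choose generators of $\Gamma$ around the three punctures so that their actions on $\cE$ satisfy
\begin{equation}\label{ABC}
 A_0A_1A_\infty=1 .
\end{equation}
Each of the three operators is a root of its polynomial \eqref{poly}.

\subsection{Finite-dimensional subspaces}\label{sec:fin}

Let $N=2$. Then each operator in \eqref{ABC} obeys a quadratic equation with non-zero constant term. Thus
\begin{equation}
 A_0^{-1}=a+a'A_0,\qquad A_1^{-1}=b+b'A_1,\qquad (A_0A_1)^{-1}=e+e'A_0A_1,
\end{equation}
with scalar coefficients and $a'b'\neq0$. Inserting the first two equations into the third shows that $A_1A_0$ lies in the span of $1,A_0,A_1,A_0A_1$. This span is therefore closed under multiplication and contains all of $\Gamma$. So every element of $\cE$ lies in an invariant subspace of dimension at most four.

Under the second alternative of Result~1, every determinant $\det\cR(\tau_j,\sigma_k)$ of size $K+1$ vanishes locally, and hence identically. So $\dim E\le K$.

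In both cases, for every choice of charges, $\cE$ has an invariant subspace whose dimension $d$ is positive and bounded independently of the charges.

\subsection{The parabolic law}

Taking the determinant of \eqref{ABC} on this subspace gives
\begin{equation}\label{det}
 d\,M-\sum_a\big(m_a\eta_a(s)+m'_a\eta_a(t)+m''_a\eta_a(u)\big)\in\mathbb Z ,
\end{equation}
where $m_a,m'_a,m''_a\le d$ are multiplicities of eigenvalues. Only finitely many patterns $(d,m,m',m'')$ can occur. We color each point $(q_1,q_2,q_3)$ by its pattern.

Take three short intervals whose product consists of admissible charges. By the product Ramsey theorem \cite{GRS}, which is a repeated use of the pigeonhole principle, the product contains a box $\prod_i\{q_i,q_i+\delta_i\}$ with $\delta_i>0$ whose eight corners have the same color.

Form the alternating sum of \eqref{det} over these corners. Every term that depends on at most two of the three variables cancels. By \eqref{defM}, only $\Delta(q_1+q_2+q_3)$ survives. The mean value theorem gives
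\begin{equation}
 \tfrac12\,d\,\delta_1\delta_2\delta_3\,\Delta'''(\xi)\in\mathbb Z
\end{equation}
for some $\xi$ in the sum of the three intervals. If the intervals are short enough, this integer has modulus less than one, so $\Delta'''(\xi)=0$.

The zeros of the continuous function $\Delta'''$ are thus dense in $(0,1)$, and $\Delta$ is quadratic. Its boundary values and its sign complete the proof of Result~1.

The proof used only the additivity of charges. For vector-valued charges in an open convex set, one displaces $q_1,q_2,q_3$ along a common direction and finds that all third directional derivatives of $\Delta$ vanish. Thus the quadratic law for generalized multifractality \cite{KCGM,PG} holds under the same weaker conditions.

\section{Effective description by a Gaussian free field}\label{sec:gff}

Let $D(x)=\mathrm{Im}\,\mathrm{Li}_2(x)+\arg(1-x)\ln|x|$ be the Bloch--Wigner function \cite{Zagier}. It is single-valued and bounded, and it satisfies $D(\bar x)=-D(x)$.

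\result{2}{Assume (H1)--(H3) with $N\le2$. Then $R(x)=C+C'D(x)$, where $C$ and $C'$ depend only on the charges. One has $C'=0$ unless all three channels are logarithmic. For a reflection-invariant model, such as the isotropic critical network, $C'=0$ always, and}
\begin{equation}\label{gff4}
 \Big\langle\prod_{i=0}^3V_{q_i}(z_i)\Big\rangle\propto\prod_{i<j}|z_i-z_j|^{-2Xq_iq_j}.
\end{equation}

By Result~1 we have $M=0$. So $R$ is bounded, and $\cE$ contains the constants. We first bound the dimension of $\cE$ by a Wronskian count, in the manner of \cite{MMS}.

\subsection{Counting exponents}\label{sec:count}

Let $F\subset\cE$ be invariant, of finite dimension $d$, and write $\eta=\eta_2$. At a puncture, the monomials in \eqref{chiral} are $y^m$ and $y^{m+\eta}$ if $\eta>0$, and $y^m$ and $y^m\ln y$ if $\eta=0$. By elimination we choose a basis of $F$ with distinct leading monomials. Let $e$ be the sum of their exponents. Comparing with the sequence $0,0,1,1,2,2,\dots$ gives
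\begin{equation}\label{lower}
 e\ge\big\lfloor (d-1)^2/4\big\rfloor ,
\end{equation}
and the inequality is strict if $\eta>0$ and $d\ge2$.

The Wronskian $W$ of $F$ with respect to $x$ is not zero, and $\Gamma$ multiplies it by phases. Put $b=d(d-1)/2$. In the local coordinate, the Wronskian equals $y^{-b}\det\big((y\partial_y)^jf_i\big)$, so its order at $y=0$ is at least $e-b$. Thus $W$ has orders at least $e_0-b$ and $e_1-b$ at $0$ and $1$. At $\infty$ the Jacobian adds $2b$, so the order is at least $e_\infty+b$.

The orders of $W$ are the residues of the rational differential $\dd W/W$. They sum to zero, and they are non-negative away from the punctures. Hence
\begin{equation}\label{fuchs}
 e_0+e_1+e_\infty\le d(d-1)/2 .
\end{equation}
For $d\ge5$ this contradicts \eqref{lower}. For $d=3,4$ it requires equality in \eqref{lower} at all three punctures.

By Sect.~\ref{sec:fin}, any finite subset of $\cE$ lies in such a space $F$. We conclude that $\dim\cE\le4$, and that $\dim\cE\le2$ unless $\eta=0$ in all three channels.

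\subsection{The four-point function}

By \eqref{inv} and $E\subset\cE$, the function $\cR$ is a Hermitian form in a basis of $\cE$.

Suppose first that $\dim\cE\le2$. If $\cE$ consists of constants, we are done. Otherwise it has a basis $1,w$, and
\begin{equation}
 R=c_0+\mathrm{Re}(c_1w)+c_2|w|^2,\qquad \partial\bar\partial R=c_2|w'|^2,
\end{equation}
with $c_2$ real. So $R$ or $-R$ is a bounded subharmonic function on the thrice-punctured sphere. By Liouville's theorem, $R$ is constant.

Suppose next that $\eta=0$ in all three channels. Put
\begin{equation}
 l_0=\ln x,\qquad l_1=\ln(1-x),\qquad L=\mathrm{Li}_2(x)+\tfrac12l_0l_1,\qquad \dd L=\tfrac12(l_0\,\dd l_1-l_1\,\dd l_0).
\end{equation}
Under $\Gamma$, the $l_i$ shift by constants and $L$ shifts by a linear combination of $1,l_0,l_1$. At each puncture, $l_i$ is a multiple of $\ln y$ plus a holomorphic function. The terms $\ln y\,\dd y/y$ cancel in $\dd L$, so $L$ has the form \eqref{chiral} as well. The four independent functions $1,l_0,l_1,L$ therefore form a basis of $\cE$.

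Expand $\cR$ in this basis in its first variable. By \eqref{inv}, the coefficient of $L$ is a single-valued antiholomorphic function. It grows at most logarithmically at the punctures, so it is constant. We remove it by subtracting a multiple of the single-valued function
\begin{equation}
 2\mi D=L-\bar L+\tfrac12\big(l_1\bar l_0-l_0\bar l_1\big).
\end{equation}
In the remainder, the coefficients of $l_0$ and $l_1$ are constant for the same reason. After subtracting multiples of $\ln|x|^2$ and $\ln|1-x|^2$, the last coefficient is constant too. Hence
\begin{equation}
 R=C+C'D(x)+C_0\ln|x|^2+C_1\ln|1-x|^2 .
\end{equation}
Boundedness forces $C_0=C_1=0$. If $C'\ne0$, a logarithm is present in each channel. Reflection invariance means $R(\bar x)=R(x)$ and forces $C'=0$.

Finally, $\Delta(q+q')-\Delta(q)-\Delta(q')=-2Xqq'$. For constant $R$, Eq.~\eqref{defR} and M\"obius covariance therefore give \eqref{gff4}. This proves Result~2.

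\subsection{Multi-point functions}

The passage to more points in \cite{BWZ17} takes the OPE to be determined by the four-point functions. We need the same additional assumption: a family that is absent from all four-point functions is absent from all planar correlators. We also assume that (H2) and (H3) hold for these correlators as functions of each position.

In the reflection-invariant case, only the first family then remains. Divide the correlator by $\prod_{i<j}|z_i-z_j|^{-2Xq_iq_j}$. As a function of one position, the ratio has a power-series expansion at each of the other points. By the argument of Sect.~\ref{sec:rep}, its continuation $\cR(\,\cdot\,,\sigma)$ is holomorphic at every puncture on every sheet. It is thus a holomorphic function on the sphere, and so constant. By \eqref{inv} it is independent of $\sigma$ as well. Hence
\begin{equation}
 \Big\langle\prod_{i=0}^nV_{q_i}(z_i)\Big\rangle\propto\prod_{0\le i<j\le n}|z_i-z_j|^{-2Xq_iq_j}.
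\end{equation}
These are the correlators of $\me^{q\varphi}$ for the GFF with unit background charge proposed in \cite{BWZ17}.

\section{Beyond two families}\label{sec:three}

\subsection{A solution for every spectrum}\label{sec:sharp}

\result{3}{Let $\Delta$ be any function with $\Delta(q)=\Delta(1-q)$ and $\Delta(0)=0$. There is a positive, M\"obius covariant, permutation symmetric four-point function with these dimensions whose leading OPE term is $V_{q+q'}$ with unit coefficient. It satisfies (H3), and it satisfies (H2) with $N=3$ and exponents $0,\frac13,\frac23$.}

The construction smears the $M$ zeros of the polynomial of \cite{BWZ17} over the sphere, so that $M$ need no longer be an integer. Let
\begin{equation}\label{defB}
 B(x)=\int\ln|x-\xi|^2\,\dd\rho(\xi),\qquad \dd\rho(\xi)=\kappa\,|\xi(1-\xi)|^{-4/3}\,\dd^2\xi ,
\end{equation}
where $\kappa$ makes $\rho$ a probability measure. This measure is invariant under $\xi\mapsto1-\xi$ and $\xi\mapsto1/\xi$. Consequently
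\begin{equation}\label{Bsym}
 B(0)=0,\qquad B(1-x)=B(x),\qquad B(1/x)=B(x)-\ln|x|^2 .
\end{equation}
With $z_{ij}=z_i-z_j$ and $x=z_{23}z_{10}/(z_{13}z_{20})$, set
\begin{equation}\label{three}
 \Big\langle\prod_{i=0}^3V_{q_i}(z_i)\Big\rangle=P^M\prod_{i<j}|z_{ij}|^{\Delta(q_i+q_j)-\Delta(q_i)-\Delta(q_j)},\qquad P=|z_{13}z_{20}|^2\,\me^{B(x)} .
\end{equation}
By \eqref{Bsym}, $P$ is invariant under the exchanges $1\leftrightarrow3$ and $1\leftrightarrow2$. It is also invariant under double transpositions, and hence under all permutations.

The product in \eqref{three} has dimension $\Delta(q_i)+M$ at $z_i$, while $P$ has dimension $-1$. So \eqref{three} is covariant. As $z_2\to z_3$, the equality $B(0)=0$ gives the leading OPE term with unit coefficient. If one charge vanishes, then $M=0$ and the three-point function is recovered.

The reduced correlator is $R=\me^{MB}$. Let $w(x)=\int_0^x(\xi(1-\xi))^{-2/3}\dd\xi$. Then $\partial\bar\partial B=\pi\kappa|w'|^2$, so on $\mathbb D$ we have
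\begin{equation}
 B=\pi\kappa|w|^2+g+\bar g
\end{equation}
with $g$ holomorphic. This proves (H3). Near $x=0$, the function $w$ is $x^{1/3}$ times a power series. Thus $g+\bar g$ is single-valued, bounded and harmonic there, so it extends across $0$. Expanding $\me^{\pi\kappa M|w|^2}$ gives \eqref{fam} with exponents $0,\frac13,\frac23$. The other two channels follow from \eqref{Bsym}. This proves Result~3.

The function $B$ is not new. Up to a factor and a logarithm, it is the function found by Gamsa and Cardy \cite{GC} for self-avoiding loops. For a cosine spectrum without background charge, \eqref{three} is the Brownian loop soup correlator of Camia, Foit, Gandolfi and Kleban \cite{CFGK}. We do not claim that every $\Delta$ comes from a random field. The algebraic reason for the threshold is also familiar: the triangle group of type $(2,2,2)$ is finite, that of type $(3,3,3)$ is infinite, and their Hecke-type deformations behave likewise \cite{EOR}.

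Two further examples show that the other limitations of Results 1 and 2 are real.
\begin{itemize}
\item For a parabolic spectrum, $R=1+q_0q_1q_2q_3\,D(x)^2$ is a reflection-invariant solution with $N=3$ and finitely many blocks. So a bounded number of blocks implies parabolicity, but not a Gaussian four-point function.
\item Taking $P=\frac14(|z_{13}z_{20}|+|z_{23}z_{10}|+|z_{12}z_{30}|)^2$ in \eqref{three} gives a solution for every $\Delta$ with two families, of exponents $0$ and $\frac12$. So (H3) is indispensable.
\end{itemize}

\subsection{New prediction: the minimal non-parabolic theory}

The exponent $1/3$ is not an accident of our construction. Consider
\begin{equation}
 m(x)=\frac{\partial\ln R}{\partial q_2}\Big|_{q_2=0},\qquad
 M'=\frac{\partial M}{\partial q_2}\Big|_{q_2=0}=\tfrac12\big(\Delta'(0)+\Delta'(q_1+q_3)-\Delta'(q_1)-\Delta'(q_3)\big),
\end{equation}
at fixed $q_1,q_3$. Apart from a constant and the explicit logarithms coming from \eqref{defR}, $m$ describes the mean of $\ln|\psi_c(x)|^2$ in the ensemble weighted by $|\psi_c(1)|^{2q_1}|\psi_c(0)|^{2q_3}$. For the solution \eqref{three} we have $m=M'B$, which contains only two families. The third enters at order $q_2^2$.

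\result{4}{Let $\Delta$ be real-analytic on $[0,1]$ and not a parabola. Suppose that $m$ has the continuation property (H3). Suppose also that $m$ near $0$ and $1$, and $m-M'\ln|x|^2$ near $\infty$, have the form $f_1+|y|^{2\eta(p)}f_2$, with convergent power series $f_1,f_2$ and a continuous non-integer gap $\eta(p)>0$. Then $\eta\equiv\frac13$, and $m=M'B+\mathrm{const}$ whenever $M'\neq0$.}

For the proof, note that $\partial_{q_1}\partial_{q_3}M'=\frac12\Delta'''(q_1+q_3)$. Hence $M'\ne0$ on a dense set of charges. Fix charges in this set, and let $\mathsf m(\tau,\sigma)$ be the continuation of $m$.

Differentiation in $\bar\sigma$ removes the term $\ln y$ at infinity. By the argument of Sect.~\ref{sec:rep}, the functions $\partial_{\bar\sigma}\mathsf m(\,\cdot\,,\sigma)$ therefore lie in the space $\cE$ with $M=0$ and gaps $\eta(q_3),\eta(q_1),\eta(q_1+q_3)$. By Sect.~\ref{sec:count}, $\dim\cE\le2$.

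If $\cE$ consisted of constants, $m$ would extend to a harmonic function on $\mathbb C$ growing like $M'\ln|x|^2$. That is impossible for $M'\ne0$. So $\cE$ has a basis $1,w$.

At each puncture, $w'\dd x$ has the order of $y^{e}\,\dd y/y$, where $e$ is a positive integer or lies in $\eta+\{0,1,\dots\}$. The orders of $w'\dd x$ sum to $-2$. Hence $e_0+e_1+e_\infty$, plus the number of zeros of $w'$ elsewhere, equals one. Since each $e$ is positive, there are no zeros and each $e$ equals the gap of its channel. Thus
\begin{equation}\label{gaps}
 \eta(q_1)+\eta(q_3)+\eta(q_1+q_3)=1,\qquad w'\propto x^{\eta(q_3)-1}(1-x)^{\eta(q_1)-1}.
\end{equation}
By continuity, the first equation holds for all admissible charges. Using it twice gives
\begin{equation}
 \eta(p+p'+p'')=\eta(p)+\eta(p')-\eta(p'')\qquad(p+p'+p''<1).
\end{equation}
The left side is symmetric, so $\eta(p)=\eta(p'')$ whenever $p+p''<1$. Therefore $\eta$ is constant, and \eqref{gaps} gives $\eta=\frac13$.

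Finally, $\partial_\tau\partial_{\bar\sigma}\mathsf m$ is $w'(\tau)$ times a function of $\sigma$. By reality, $\partial\bar\partial m$ is a constant multiple of $|w'|^2$, and hence of $\partial\bar\partial B$. So $m$ differs from a multiple of $B$ by a harmonic function on $\mathbb C$ of at most logarithmic growth, which is a constant. The growth of $m$ at infinity fixes the multiple to be $M'$. This proves Result~4.

\section{Conclusion}\label{sec:concl}

We have located the point at which crossing symmetry stops implying the parabolic law. Under (H1) and (H3), the law survives any bounded number of conformal blocks, and it survives a second twist family of arbitrary gap. In the latter case the Gaussian four-point function survives as well. The free-field description of \cite{BWZ17} therefore does not depend on the single-primary hypothesis, which is incompatible with vanishing central charge. With three families, the four-point crossing equations place no constraint on the spectrum beyond $\Delta(q)=\Delta(1-q)$ and $\Delta(0)=0$.

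This changes what a measured violation of parabolicity means. For the transitions studied in \cite{KGM1,KGM2}, it does not by itself show that conformal invariance is lost. It shows that a conformal description with the usual analyticity needs at least three twist families and cannot have a bounded number of blocks. If only one extra family appears at first order in the charge, Result~4 predicts an operator of dimension $\Delta(p)+2/3$ and gives the mean log-intensity in closed form. Both predictions can be tested in the network model.

It remains open how many twist families the IQH transition has. Our argument also leaves the stiffness $X$ undetermined.

\end{document}
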